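\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S}
\newcommand{\isd}[1]{\int_{\Sp^d}#1\,d\mu}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$ \emph{#1.}}

\begin{document}

\title[Optimal stability constants on the sphere]{Logarithmic Sobolev and interpolation inequalities on the sphere: the optimal stability constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the optimal constants in the stability estimates of Brigati, Dolbeault and Simonov for the logarithmic Sobolev and Gagliardo--Nirenberg inequalities on the sphere, in every dimension and for every subcritical exponent. The proof deforms the spectral multipliers of Beckner's inequality along a flow of projective transformations.
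\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

A stability estimate bounds the deficit of a functional inequality from below by a distance to the optimal functions. It has a best constant of its own, which is rarely known. An expansion around the optimal functions gives an upper bound for this constant, and one may ask whether this local value is also the global one. For Sobolev's inequality the answer is negative~\cite{Konig}. We show that it is positive for the subcritical stability estimates on the sphere established by Brigati, Dolbeault and Simonov in~\cite{BDS}.

Throughout the paper, functions are real valued, $d\mu$ is the uniform probability measure on $\Sp^d$, $\|\cdot\|_p$ is the norm of $\mathrm L^p(\Sp^d,d\mu)$, and $\Pi_1$ is the orthogonal projection onto the spherical harmonics of degree one.

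\medskip We begin with the \emph{logarithmic Sobolev inequality}
\begin{equation}\label{LS}\tag{LS}
\|\nabla F\|_2^2\ge d\,\mathcal E_2[F]\,,\qquad\mathcal E_2[F]:=\frac12\isd{F^2\log\Big(\frac{F^2}{\|F\|_2^2}\Big)}\,.
\end{equation}
Our first result identifies the best constant in~\cite[Theorem~3]{BDS}.

\begin{theorem}\label{Thm:LS}
Let $d\ge1$. Every $F\in\mathrm H^1(\Sp^d)\setminus\{0\}$ satisfies
\[
\|\nabla F\|_2^2-d\,\mathcal E_2[F]\ge\mathscr S_d\left(\frac{\|\nabla\Pi_1F\|_2^4}{\|\nabla F\|_2^2+\frac d2\,\|F\|_2^2}+\|\nabla(\mathrm{Id}-\Pi_1)F\|_2^2\right)
\]
with
\[
\mathscr S_d=\frac{4\,(d+1)}{(d+2)(3d+7)+\sqrt{(d+2)^2(3d+7)^2-32\,(d+1)^2(d+3)}}\,,
\]
and this constant is optimal.
\end{theorem}
\noindent In particular, $\mathscr S_d\sim2/(3d)$ as $d\to\infty$.

\medskip Next we turn to the subcritical \emph{Gagliardo--Nirenberg inequalities}
\begin{equation}\label{GN}\tag{GN}
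\|\nabla F\|_2^2\ge d\,\mathcal E_p[F]\,,\qquad\mathcal E_p[F]:=\frac{\|F\|_p^2-\|F\|_2^2}{p-2}\,,
\end{equation}
where $1<p<2^*$, with $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. The value $p=2$ is always allowed and refers to~\eqref{LS}. Set
\[
A:=\frac{(p-1)(d+p)}{2\,d\,(d+3)}\,,\quad B:=(p-1)\sqrt{\frac d{(d+1)(d+3)}}\,,\quad C:=\frac{d+2}{2\,(d+1)}\,.
\]
Our main result identifies the best constant in~\cite[Theorems~6 and~11]{BDS}.

\begin{theorem}\label{Thm:GN}
Let $d\ge1$ and $p\in(1,2^*)$. Every $F\in\mathrm H^1(\Sp^d)\setminus\{0\}$ satisfies
\[
\|\nabla F\|_2^2-d\,\mathcal E_p[F]\ge\mathscr S_{d,p}\left(\frac{\|\nabla\Pi_1F\|_2^4}{\|\nabla F\|_2^2+\|F\|_2^2}+\|\nabla(\mathrm{Id}-\Pi_1)F\|_2^2\right)
\]
with
\[
\mathscr S_{d,p}=\frac12\Big(A+C-\sqrt{(A-C)^2+B^2}\Big)\,,
\]
and this constant is optimal.
\end{theorem}
\noindent For instance, $\mathscr S_{1,3}=1/2$, and $\mathscr S_{d,2}\sim2/d^2$ as $d\to\infty$. The constant is positive because
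\[
4AC-B^2=\frac{(p-1)\big(2d-p\,(d-2)\big)}{d\,(d+3)}\,.
\]
If the two remainder terms are given independent weights, we can describe all possible pairs of weights.

\begin{theorem}\label{Thm:pairs}
Let $d\ge1$ and $p\in(1,2^*)$, and assume that $d\ge3$ or $p\le2$. Given $\alpha$, $\beta\ge0$, the inequality
\[
\|\nabla F\|_2^2-d\,\mathcal E_p[F]\ge\alpha\,\frac{\|\nabla\Pi_1F\|_2^4}{\|\nabla F\|_2^2+\|F\|_2^2}+\beta\,\|\nabla(\mathrm{Id}-\Pi_1)F\|_2^2
\]
holds for all $F\in\mathrm H^1(\Sp^d)\setminus\{0\}$ if and only if
\begin{equation}\label{hyperbola}
\beta<C\quad\mbox{and}\quad4\,(A-\alpha)(C-\beta)\ge B^2\,.
\end{equation}
\end{theorem}
\noindent With $\alpha=0$, the largest $\beta$ is $\frac{2d-p(d-2)}{2(d+p)}$. This is the constant of~\cite[Theorem~7]{BDS} for $k=1$, which is therefore optimal. With $\beta=0$, we obtain the optimal quartic coefficient
\[
\alpha=\frac{(p-1)(d+1)\big(2d-p\,(d-2)\big)}{2\,d\,(d+2)(d+3)}\,.
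\]
Some restriction on $p$ is needed in Theorem~\ref{Thm:pairs} if $d\le2$: this coefficient is then unbounded as $p\to\infty$, while $F(x)=x_1$ imposes $\alpha\le1+1/d$. We do not determine the largest possible range of $p$ in these two dimensions.

\medskip Here is how these results relate to earlier work. Inequalities~\eqref{LS} and~\eqref{GN} can be found in~\cite{BE,BV,Beckner}. Following the strategy of Bianchi and Egnell~\cite{BiEg}, Frank~\cite{Frank} proved by compactness that, for $p>2$, the deficit controls the fourth power of the distance to the constants. He also showed that the behaviour near the constants is governed by the interaction between the harmonics of degrees one and two. The form of the estimates in Theorems~\ref{Thm:LS} and~\ref{Thm:GN} and the numbers $A$, $B$, $C$ are taken from~\cite{BDS}. The constant obtained there is the minimum of one half of the local value and of a term which depends on the size of a neighbourhood where Taylor remainders are under control; see also the review~\cite{Dreview}. Thus our upper bounds on the constants come from the expansions of~\cite{Frank,BDS}. What is new is that the inequalities hold globally with no loss.

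Remainder terms given by the \emph{carr\'e du champ} method are studied in~\cite{DEKL,DE,BouD}. In the critical case, the stability constant is known up to a universal factor~\cite{DEFFL}, and sharp improvements under symmetry constraints have been obtained in~\cite{WYY}. For $p=2$ and a remainder term in $\mathrm L^2$, Chen, Lam and Lu~\cite{CLL} have found the best quartic constant that is valid simultaneously on all cycles of length at least four and on the circle. It is dictated by the four-cycle. None of these works gives the constants computed here.

Our proof does not distinguish between functions which are close to the constants and functions which are not. We start from Beckner's spectral form~\cite{Beckner} of Lieb's sharp Hardy--Littlewood--Sobolev inequality~\cite{Lieb}, and transport the density $|F|^p$ along the gradient of a spherical harmonic. For a harmonic of degree one, this is the conformal variation behind the Kazdan--Warner identity~\cite{KW}. We use a harmonic of degree two. Since $\|F\|_p$ is conserved, the problem is reduced to the positivity of explicit tridiagonal quadratic forms.

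\medskip The flow is introduced in Section~\ref{Sec:Flow}. In Section~\ref{Sec:Deform} we use it to prove a family of improved spectral inequalities for zonal functions. The three theorems are deduced in Section~\ref{Sec:Global}. Elementary estimates on the mode of degree three are postponed to Appendix~\ref{App}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral estimates and a projective flow}\label{Sec:Flow}

We use the abbreviations
\[
n:=d+1\,,\quad q:=p-1\,,\quad\chi:=2d-p\,(d-2)>0\,,\quad\xi:=\frac dp\,,\quad\eta:=d-\xi\,,
\]
and we define
\[
\mathcal V[F]:=\|F\|_2^2-\Big(\isd F\Big)^2\,,\qquad\Phi[F]:=\frac{\mathcal E_p[F]-\mathcal V[F]}q\,.
\]
With the Poincar\'e deficit $\mathcal P[F]:=\|\nabla F\|_2^2-d\,\mathcal V[F]$, we have
\begin{equation}\label{split}
\|\nabla F\|_2^2-d\,\mathcal E_p[F]=\mathcal P[F]-d\,q\,\Phi[F]\,.
\end{equation}

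\subsection{Zonal functions and Beckner's inequality}

Fix $\mathbf e\in\Sp^d$. A function is \emph{zonal} if it depends only on $z=x\cdot\mathbf e$. We then write $F=\sum_{j\ge0}f_j\,e_j$, where the $e_j$ are the orthonormal Gegenbauer polynomials, so that $-\Delta e_j=\lambda_j\,e_j$ with $\lambda_j=j\,(j+d-1)$. Their recurrence relation is $z\,e_j=a_j\,e_{j+1}+a_{j-1}\,e_{j-1}$, with $a_{-1}=0$ and
\[
a_0^2=\frac1n\,,\qquad a_j^2=\frac{(j+1)(j+d-1)}{(2j+d-1)(2j+d+1)}\quad\mbox{for }j\ge1\,.
\]
The function $Y:=z^2-1/n$ satisfies $-\Delta Y=2n\,Y$ and
\[
Y e_j=b_j\,e_{j+2}+y_j\,e_j+b_{j-2}\,e_{j-2}\,,\quad b_j:=a_j\,a_{j+1}\,,\quad y_j:=a_j^2+a_{j-1}^2-\frac1n\,,
\]
where terms with a negative index are absent. We record that
\[
y_0=0\,,\quad y_1=a_1^2=\frac{2d}{n\,(d+3)}\,,\quad b_0^2=\frac{2d}{n^2(d+3)}\,,\quad a_2^2=\frac{3n}{(d+3)(d+5)}\,.
\]

A sequence $m=(m_j)_{j\ge0}$ with $m_j=O(j^2)$ is called \emph{admissible} if
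\begin{equation}\label{admissible}
\Phi[F]\le\sum_{j\ge0}m_j\,f_j^2
\end{equation}
for all smooth zonal functions $F$. By density, \eqref{admissible} then holds for all zonal functions in $\mathrm H^1(\Sp^d)$. For zonal functions and $p\neq2$, Beckner's inequality~\cite[Ineq.~(19)]{Beckner}, also recalled in~\cite[Section~2]{BDS}, reads
\begin{equation}\label{Beckner}
\mathcal E_p[F]\le\sum_{j\ge1}\frac{\gamma_j-1}{p-2}\,f_j^2\,,\qquad\gamma_j:=\prod_{k=0}^{j-1}\frac{k+\eta}{k+\xi}\,.
\end{equation}
Note that $\gamma_1=q$. Set $m_0^*:=0$ and, for $j\ge1$,
\[
g_j:=\frac{\gamma_j}q\,,\qquad m_j^*:=\sum_{k=1}^{j-1}\frac{\xi\,g_k}{k+\xi}\,,\qquad\mbox{so that}\quad g_j=1+(p-2)\,m_j^*\,.
\]
Inequality~\eqref{Beckner} and its limit as $p\to2$ say that \emph{$m^*$ is admissible}. We have $m_1^*=0$ and
\[
X_0:=\frac1{m_2^*}=\frac{d+p}d\,,\qquad S_0:=\frac1{m_3^*}=\frac{(d+p)(d+2p)}{d\,p\,(d+3)}\,.
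\]
The next lemma is a variant of the monotonicity property used in~\cite[Section~2]{BDS}.

\begin{lemma}\label{Lem:mono}
The sequences $m_j^*/(\lambda_j-d)$ and $g_j/(\lambda_j-d)$, $j\ge2$, are nonincreasing.
\end{lemma}
\begin{proof}
For $j\ge1$, the slope $(m_{j+1}^*-m_j^*)/(\lambda_{j+1}-\lambda_j)$ equals $\xi\,g_j/\big((j+\xi)(2j+d)\big)$. The ratio of two consecutive slopes is
\[
\frac{j+\eta}{j+1+d/2}\cdot\frac{j+d/2}{j+1+\xi}\le1\,,
\]
because $\xi\ge d/2-1$. Thus $m_j^*$ is a concave function of $\lambda_j$ which vanishes at $\lambda_1=d$, and the first claim follows. It implies the second one if $p\ge2$. If $p<2$, the sequence $g_j$ is itself positive and decreasing.
\end{proof}

\subsection{Monotonicity along the flow}

Given a sequence $m$, let
\begin{gather*}
P_j:=1+\frac{p\,j}n\,,\qquad R_j:=q+\frac{p\,j}n\,,\\
\rho_j:=1+(p-2)\,m_j\,,\qquad D_j:=P_j\,m_{j+2}-R_j\,m_j-1\,.
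\end{gather*}

\begin{lemma}\label{Lem:flow}
Let $\sigma\ge0$ and $m_j\in C^1([0,1])$, with $m(0)=m^*$ and $|m_j|+|m_j'|=O(j^2)$ uniformly on $[0,1]$. Assume that the quadratic form
\[
\mathcal Q:=\sum_{j\ge0}m_j'\,f_j^2-2\sigma\,b_0\,(m_2-q\,m_0)\,f_0f_2+\sigma\sum_{j\ge1}\big(\rho_j\,y_j\,f_j^2-2\,D_j\,b_j\,f_jf_{j+2}\big)
\]
is nonnegative on rapidly decreasing sequences, for all $t\in[0,1]$. Then $m(1)$ is admissible.
\end{lemma}
\begin{proof}
Consider the linear transport equation
\[
\partial_tF=\sigma\,\mathcal XF\,,\qquad\mathcal XF:=\frac p{2n}\,\nabla Y\cdot\nabla F-YF\,,
\]
with an arbitrary smooth zonal datum at the \emph{final} time $t=1$. The solution is smooth and zonal. The characteristics are projective transformations $x\mapsto Mx/|Mx|$, where $M$ is a dilation in the direction $\mathbf e$. From $2\,\nabla Y\cdot\nabla e_j=\Delta(Ye_j)+(2n+\lambda_j)\,Ye_j$ and $\lambda_{j+2}-\lambda_j=4j+2n$, we get
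\begin{equation}\label{matrix}
\mathcal Xe_j=-\,P_j\,b_j\,e_{j+2}+\tfrac12\,(p-2)\,y_j\,e_j+R_{j-2}\,b_{j-2}\,e_{j-2}\,.
\end{equation}
In particular,
\[
\frac d{dt}\|F\|_2^2=\sigma\,(p-2)\isd{YF^2}\,,\qquad\frac d{dt}f_0^2=2\sigma\,q\,b_0\,f_0f_2\,.
\]
Since $\partial_t|F|^p=\frac{\sigma p}{2n}\,\nabla\cdot\big(|F|^p\,\nabla Y\big)$, the norm $\|F\|_p$ is constant. Hence
\[
\frac d{dt}\mathcal E_p[F]=-\,\sigma\isd{YF^2}
\]
if $p\ne2$. The same formula holds for $p=2$, as one sees by integrating it in $t$ and letting $p\to2$. It follows that
\[
\frac d{dt}\Phi[F]=-\,\sigma\isd{YF^2}+2\sigma\,b_0\,f_0f_2=-\,\sigma\sum_{j\ge1}\big(y_j\,f_j^2+2\,b_j\,f_jf_{j+2}\big)\,.
\]
Together with~\eqref{matrix}, this shows that the derivative of $\sum_jm_j\,f_j^2-\Phi[F]$ is $\mathcal Q$. This difference is nonnegative at $t=0$, and therefore also at $t=1$.
\end{proof}

\subsection{The higher modes}

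We shall only choose $m_0,\dots,m_3$. The other multipliers are determined by the rule
\begin{equation}\label{tail}
m_j:=m_j^*+(m_i-m_i^*)\,\frac{g_j}{g_i}\quad\mbox{for }j=i,\,i+2,\,i+4,\dots\,,\quad i\in\{2,3\}\,.
\end{equation}
In this subsection $i$ is fixed and all sums run over $j=i,\,i+2,\dots$ Let
\[
\mathcal Q_i:=\sum\big(m_j'\,f_j^2+\sigma\,\rho_j\,y_j\,f_j^2-2\sigma\,D_j\,b_j\,f_jf_{j+2}\big)\,.
\]
Denote by $D_j^*$ the value of $D_j$ for $m=m^*$. Since $R_j-P_j=p-2$, we have $(p-2)\,D_j^*=P_j\,g_{j+2}-R_j\,g_j$. Using $\eta-\xi=(p-2)\,\xi$, we find
\begin{equation}\label{Dstar}
D_j^*=g_j\,\frac{\frac{d-1}n\,j\,(j+n)+\xi\,\eta}{(j+\xi)(j+1+\xi)}>0\qquad\forall\,j\ge1\,,
\end{equation}
which extends to $p=2$ by continuity. Under~\eqref{tail}, $\rho_j=\rho_i\,g_j/g_i$ and $D_j=\rho_i\,D_j^*/g_i$. With $\phi_j:=\sqrt{g_j/g_i}\,f_j$, so that $\phi_i=f_i$, we obtain
\begin{equation}\label{Qi}
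\mathcal Q_i=m_i'\sum\phi_j^2+\sigma\,\rho_i\,\mathcal T_i\,,\qquad\mathcal T_i:=\sum\big(y_j\,\phi_j^2-2\,\theta_j\,b_j\,\phi_j\phi_{j+2}\big)\,,
\end{equation}
where
\[
\theta_j:=\frac{\frac{d-1}n\,j\,(j+n)+\xi\,\eta}{\sqrt{\big(j\,(j+d)+\xi\,\eta\big)\big((j+1)(j+n)+\xi\,\eta\big)}}\,.
\]

\begin{lemma}\label{Lem:tail}
Let $\varepsilon_2=0$, $\varepsilon_3=1/84$ and $\varepsilon_d=1/n$ for $d\ge4$. If $d\ge2$, then
\[
-\,\varepsilon_d\sum_{j>i}\phi_j^2\le\mathcal T_i\le\sum\phi_j^2\,.
\]
If $d=1$, then $|\mathcal T_2|\le\frac q{16\,p^2}\sum|\phi_j\phi_{j+2}|$ and $|\mathcal T_3|\le\frac q{30\,p^2}\sum\phi_j^2$.
\end{lemma}
\begin{proof}
Since $\frac{d-1}n\,j\,(j+n)\le j\,(j+d)$, the number $\theta_j$ lies in $[0,1]$ and increases with $\xi\,\eta$. As $\xi\,\eta\le d^2/4$, this gives
\begin{equation}\label{theta}
\theta_j\le\frac{d-1}n+\frac{2d}{n\,(2j+d)(2j+d+2)}\,.
\end{equation}
The upper bound on $\mathcal T_i$ follows from $\mathcal T_i\le\isd{Y\big(\sum|\phi_j|\,e_j\big)^2}$ and $Y\le1$.

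If $d\ge4$, we use $2\,b_j\,|\phi_j\phi_{j+2}|\le a_j^2\,\phi_j^2+a_{j+1}^2\,\phi_{j+2}^2$ to get
\[
\mathcal T_i\ge\Big(a_{i-1}^2-\frac1n\Big)\,\phi_i^2-\frac1n\sum_{j>i}\phi_j^2\,,
\]
and both $a_1^2$ and $a_2^2$ are at least $1/n$.

If $d=3$, then $y_j=b_j=1/4$ and $\theta_j\le11/21$, so it is enough to use $2\,|\phi_j\phi_{j+2}|\le\phi_j^2+\phi_{j+2}^2$.

If $d=2$, let $k_j:=(j^2+3j+3)/(2j+3)$. A direct computation and~\eqref{theta} give
\[
y_j=\frac{k_j+k_{j-2}}{3\,(2j+1)}\,,\qquad2\,\theta_j\,b_j\,|\phi_j\phi_{j+2}|\le\frac{k_j}3\Big(\frac{\phi_j^2}{2j+1}+\frac{\phi_{j+2}^2}{2j+5}\Big)\,,
\]
whence $\mathcal T_i\ge0$.

If $d=1$, then $y_j=0$ and $b_j=1/4$ for $j\ge2$, and $\xi\,\eta=q/p^2$. The denominator of $\theta_j$ is at least $8$ if $j\ge2$, and at least $15$ if $j\ge3$.
\end{proof}

Let us define
\[
r:=\tfrac18\,(2-p)_+^2\quad\mbox{if }d\ge2\,,\qquad r:=0\quad\mbox{if }d=1\,.
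\]
Assume that $d\ge2$ and $s:=1/m_i>0$. Then $s^2m_i'=-s'$ and $s^2\rho_i=s\,(s+p-2)\ge-2r$. Applying Lemma~\ref{Lem:tail} according to the sign of $\rho_i$, we see that
\begin{equation}\label{tailbound}
-s'\ge\sigma\max\big\{\varepsilon_d\,s\,(s+p-2),\,2r\big\}\quad\Longrightarrow\quad s^2\mathcal Q_i\ge(-s'-2r\sigma)\,f_i^2\,.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Improvements by deformation of the multipliers}\label{Sec:Deform}

Let $\alpha>0$ and $\beta\in[0,C)$ satisfy
\begin{equation}\label{boundary}
4\,(A-\alpha)(C-\beta)=B^2\,.
\end{equation}
We introduce a weight $h>0$ and consider the three following cases:
\begin{enumerate}
\item[(a)] $h=1$, and $d\ge3$ or $p\le2$;
\item[(b)] $h=1$, $d\le2$, $p>2$ and $\alpha=\beta=\mathscr S_{d,p}$;
\item[(c)] $h=2/d$, $d\ge3$ and $p=2$.
\end{enumerate}
Set $c:=1-\beta/C\in(0,1]$.

\begin{proposition}\label{Prop:main}
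In each of the cases {\rm(a)--(c)}, and for any $K\in\big(0,\frac d{1+hd}\big]$, the sequence defined by
\begin{gather*}
\widehat m_0:=\frac{\alpha K^2}{d\,q}\,,\qquad\widehat m_1:=\frac{\alpha\,\big((1+hd)\,K^2-2\,d\,K\big)}{d\,q}\,,\\
\widehat m_j:=\frac{(c+h\,\alpha K^2)(\lambda_j-d)}{d\,q}\quad\mbox{for }j\ge2
\end{gather*}
is admissible.
\end{proposition}

\begin{proof}
We construct a path $m(t)$ which satisfies the assumptions of Lemma~\ref{Lem:flow} and ends below $\widehat m$.

\step{Choice of the parameters} Let
\[
X_1:=\frac{d\,q}{c\,(d+2)}\,,\quad S_1:=\frac{d\,q}{2\,c\,(d+3)}\,,\quad v:=X_0-X_1\,,
\]
so that $\widehat m_2\ge1/X_1$ and $\widehat m_3\ge1/S_1$. Condition~\eqref{boundary} means that
\[
\alpha=\frac{q\,v}{2\,(d+3)}\,,
\]
and in particular $v>0$. Next we define
\[
\Lambda:=\frac n{1+hd}\,,\quad\kappa:=\frac{1+hd}d\,K\in(0,1]\,,\quad U:=\frac{\Lambda\,v\,d}{2\,n\,(d+3)}\,,
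\]
\[
w:=(p-2)_+\,U\,,\quad\nu:=1-r-2w\,,\quad\vartheta:=1-\frac{r\,\kappa}2\,,\quad\sigma:=\frac{\Lambda\,v\,\kappa\,\vartheta}2\,.
\]
We have $\Lambda=1$ in cases (a) and (b), while $\Lambda=n/3$ and $r=w=0$ in case (c). These definitions give
\begin{equation}\label{targets}
\widehat m_0=\frac{\sigma^2\,b_0^2}{v\,\vartheta^2}\,,\qquad\widehat m_1=-\,U\kappa\,(2-\kappa)\,,\qquad\sigma\,y_1=2\,U\kappa\,\vartheta\,.
\end{equation}
We impose~\eqref{tail} and split $\mathcal Q=\mathcal Q_{\rm even}+\mathcal Q_{\rm odd}$, where
\begin{align*}
\mathcal Q_{\rm even}&=m_0'\,f_0^2-2\sigma\,b_0\,(m_2-q\,m_0)\,f_0f_2+\mathcal Q_2\,,\\
\mathcal Q_{\rm odd}&=(m_1'+\sigma\,y_1\,\rho_1)\,f_1^2-2\sigma\,b_1\,D_1\,f_1f_3+\mathcal Q_3\,.
\end{align*}

\step{The mode of degree two} We take $m_2=1/X$, where $X$ is affine and decreasing with $X(0)=X_0$, in such a way that $m_2(1)\le\widehat m_2$ and
\begin{equation}\label{Q2}
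X^2\mathcal Q_2\ge v\,\vartheta^2f_2^2\,.
\end{equation}

If $d\ge2$, let $X(1)=X_1$. We claim that
\begin{equation}\label{small}
\Lambda\,\varepsilon_d\,X_0\,(X_0+p-2)\le2\,.
\end{equation}
This is trivial if $d=2$. In case (a) with $d\ge3$, the left-hand side is at most $\varepsilon_d\,d\,(d+4)/(d-2)^2\le8/5$, since $p<2^*$. In case (c), it is at most $25/27$. As $\sigma\le\Lambda v/2$, we can apply~\eqref{tailbound} with $-X'=v$. Then~\eqref{Q2} follows from $v-2r\sigma=v\,(1-r\kappa\vartheta)\ge v\,\vartheta^2$.

If $d=1$, then $\vartheta=1$ and we let $X(1)=1/\widehat m_2$. Here $\widehat m_2=1/X_1+k$ with $k=3\,v\,\kappa^2/32$, so that $-X'=v+\tilde v$, where
\[
\tilde v=\frac{k\,X_1^2}{1+k\,X_1}\ge\frac{k\,q^2/9}{1+k\,q/3}\ge\frac{q^2\,v\,\kappa^2}{120}\,.
\]
We have used $X_1\ge q/3$ and $k\,q/3\le\alpha/4\le1/4$. The bound $\alpha\le1$ holds because $\alpha\le A\le3/8$ in case (a) and $\alpha=\beta<C$ in case (b). Moreover, $|X\,(X+p-2)|\le(p+1)(2p-1)\le9\,p^2/4$. By~\eqref{Qi} and Lemma~\ref{Lem:tail},
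\[
X^2\mathcal Q_2\ge(v+\tilde v)\sum\phi_j^2-2\,\omega\sum|\phi_j\phi_{j+2}|\quad\mbox{with}\quad\omega:=\frac{9\,q\,v\,\kappa}{256}\,.
\]
Since $\omega^2\le v\,\tilde v$, we have $2\,\omega\,|\phi_j\phi_{j+2}|\le\tilde v\,\phi_j^2+v\,\phi_{j+2}^2$, which proves~\eqref{Q2}.

\step{The mode of degree zero} Let $m_0$ solve
\[
m_0'=\widehat m_0\,(1-q\,m_0\,X)^2\,,\qquad m_0(0)=0\,.
\]
The function $q\,m_0\,X$ stays in $[0,1)$: at a first time where it would reach $1$, its derivative would be $X'/X<0$. Hence $m_0$ exists on $[0,1]$ and $m_0(1)\le\widehat m_0$. By~\eqref{targets} and~\eqref{Q2},
\[
\mathcal Q_{\rm even}\ge\Big(\sqrt{\widehat m_0}\,(1-q\,m_0\,X)\,f_0-\frac{\sqrt v\,\vartheta}X\,f_2\Big)^2\ge0\,.
\]

\step{The odd modes} We choose
\begin{equation}\label{m1}
m_1(t):=-\,U\kappa\,(2-\kappa)\,\psi(t)\,,\qquad\psi(t):=t+w\,\kappa\,t\,(1-t)\,,
\end{equation}
so that $m_1(0)=0$ and $m_1(1)=\widehat m_1$. According to Lemma~\ref{Lem:three} in Appendix~\ref{App}, we have $w\le1/4$ and $\nu>0$, and there is a nondecreasing function $m_3\in C^1([0,1])$ such that
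\begin{equation}\label{Q3}
m_3(0)=\frac1{S_0}\,,\qquad m_3(1)\le\frac1{S_1}\,,\qquad\mathcal Q_3\ge\frac{\Lambda\,v\,a_2^2}\nu\,D_1^2\,f_3^2\,.
\end{equation}
Now $\rho_1\ge1-w\,\kappa\,(2-\kappa)\,\psi$ and $\psi'+2w\kappa\,\psi\le1+w\kappa\,(1+w\kappa/2)$. Since $(2-\kappa)(1+w\kappa/2)\le2$, we deduce from~\eqref{targets} that
\[
m_1'+\sigma\,y_1\,\rho_1\ge U\kappa\,\big(2\vartheta-(2-\kappa)(\psi'+2w\kappa\,\psi)\big)\ge\nu\,U\kappa^2\,.
\]
On the other hand, $\sigma^2b_1^2=\sigma\,(\sigma y_1)\,a_2^2\le\Lambda\,v\,a_2^2\,U\kappa^2$. With~\eqref{Q3}, these two estimates give $\mathcal Q_{\rm odd}\ge0$.

\step{Conclusion} By Lemma~\ref{Lem:mono}, the path $m$ satisfies the growth condition of Lemma~\ref{Lem:flow}. Hence $m(1)$ is admissible. We know that $m_j(1)\le\widehat m_j$ for $j\le3$. For $i=2$, $3$, we have $m_i(1)\ge m_i^*$, so Lemma~\ref{Lem:mono} and~\eqref{tail} show that $m_j(1)/(\lambda_j-d)$ is nonincreasing along $j=i,\,i+2,\dots$ As $\widehat m_j/(\lambda_j-d)$ is constant for $j\ge2$, we conclude that $m_j(1)\le\widehat m_j$ for all $j$.
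\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Global stability with optimal constants}\label{Sec:Global}

The inequalities of the introduction follow from a slightly stronger one, in which the higher modes are measured by the Poincar\'e deficit. Since $1-d/\lambda_j\ge C$ for $j\ge2$, we have indeed
\begin{equation}\label{Poincare}
\mathcal P[F]\ge C\,\|\nabla(\mathrm{Id}-\Pi_1)F\|_2^2\qquad\forall\,F\in\mathrm H^1(\Sp^d)\,.
\end{equation}

\begin{theorem}\label{Thm:all}
Assume that $\alpha>0$ and $\beta\in[0,C)$ satisfy~\eqref{boundary}. In each of the cases {\rm(a)--(c)}, every $F\in\mathrm H^1(\Sp^d)\setminus\{0\}$ satisfies
\[
\|\nabla F\|_2^2-d\,\mathcal E_p[F]\ge\alpha\,\frac{\|\nabla\Pi_1F\|_2^4}{h\,\|\nabla F\|_2^2+\|F\|_2^2}+\frac\beta C\,\mathcal P[F]\,.
\]
\end{theorem}
\begin{proof}
Let $N[F]:=h\,\|\nabla F\|_2^2+\|F\|_2^2$. For zonal functions, Proposition~\ref{Prop:main} implies
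\begin{equation}\label{linear}
d\,q\,\Phi[F]\le c\,\mathcal P[F]-2\,\alpha K\,\|\nabla\Pi_1F\|_2^2+\alpha K^2N[F]
\end{equation}
for $0<K\le d/(1+hd)$, and also for $K=0$ by continuity.

For a general $F$, choose $\mathbf e$ such that $\Pi_1F$ is a nonnegative multiple of $z$. Let $F^\star$ be the nondecreasing function of $z$ which has the same distribution as $F$ (we rearrange $F$ itself, not $|F|$). The quantities $\Phi$, $\mathcal V$ and $\|\cdot\|_2$ are unchanged. The P\'olya--Szeg\H o and Hardy--Littlewood inequalities on the sphere (see~\cite[Chapter~7]{Baernstein}) state that
\[
\|\nabla F^\star\|_2\le\|\nabla F\|_2\,,\qquad\isd{z\,F^\star}\ge\isd{z\,F}\,.
\]
The last integral is nonnegative, so $\|\nabla\Pi_1F^\star\|_2\ge\|\nabla\Pi_1F\|_2$. Thus~\eqref{linear} for $F^\star$ implies~\eqref{linear} for $F$. We conclude by~\eqref{split}, with the choice
\[
K=\frac{\|\nabla\Pi_1F\|_2^2}{N[F]}\le\frac d{1+hd}\,.\qedhere
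\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:LS}, \ref{Thm:GN} and~\ref{Thm:pairs}]
We first prove the inequalities, then their optimality.

\step{The inequalities} We combine Theorem~\ref{Thm:all} with~\eqref{Poincare}. Case (a) shows that~\eqref{hyperbola} is sufficient in Theorem~\ref{Thm:pairs}: we may increase $\alpha$ until~\eqref{boundary} holds, and the endpoint $\alpha=0$ of this curve is reached by continuity. The number $\mathscr S_{d,p}$ is the smaller root of $4\,(A-s)(C-s)=B^2$, so the inequality of Theorem~\ref{Thm:GN} follows from cases (a) and~(b).

The inequality of Theorem~\ref{Thm:LS} with a constant $s$ corresponds to $p=2$, $h=2/d$, $\alpha=2s/d$ and $\beta=s$. Condition~\eqref{boundary} then reads
\[
4\,n\,(d+3)\,s^2-(d+2)(3d+7)\,s+2\,n=0\,,
\]
and its smaller root is $\mathscr S_d$. We use case (c) if $d\ge3$. If $d\le2$, we use case (a) and $2/d\ge1$.

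\step{Optimality} We repeat the expansion of~\cite{Frank,BDS}. Let $\tau\in\mathbb R$ and
\[
F=1+f\,,\qquad f=\frac\epsilon{\sqrt d}\,e_1+\frac{\tau\,\epsilon^2}{\sqrt{2n}}\,e_2\,.
\]
Then $\|\nabla\Pi_1F\|_2^2=\epsilon^2$, $\|\nabla(\mathrm{Id}-\Pi_1)F\|_2^2=\tau^2\epsilon^4$ and $\mathcal P[F]=C\,\tau^2\epsilon^4$. As $\epsilon\to0$, Taylor's formula gives
\[
\Phi[F]=\frac13\isd{f^3}+\frac{p-3}{12}\isd{f^4}-\frac q4\,\|f\|_2^4+O(\epsilon^5)\,.
\]
Using $\isd{e_1^3}=0$, $\isd{e_1^2\,e_2}=n\,b_0$ and $\isd{e_1^4}=3n/(d+3)$, we obtain
\[
\|\nabla F\|_2^2-d\,\mathcal E_p[F]=\big(A-B\,\tau+C\,\tau^2\big)\,\epsilon^4+O(\epsilon^5)\,.
\]
Whatever the value of $h$, an inequality with weights $\alpha$ and $\beta$ therefore requires that $A-\alpha-B\,\tau+(C-\beta)\,\tau^2\ge0$ for all $\tau$. This is~\eqref{hyperbola}, and all the optimality statements follow.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
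\appendix
\section{The mode of degree three}\label{App}

We keep the notation of Section~\ref{Sec:Deform}, with $m_1$ given by~\eqref{m1}.

\begin{lemma}\label{Lem:three}
In each of the cases {\rm(a)--(c)}, we have $w\le1/4$ and $\nu>0$, and there is a nondecreasing function $m_3\in C^1([0,1])$ which satisfies~\eqref{Q3}.
\end{lemma}

The proof occupies the rest of this appendix. Since $c\le1$, we have
\begin{equation}\label{vbound}
v\le\frac{n\,\chi}{d\,(d+2)}\,,\qquad U\le\frac{\Lambda\,\chi}{2\,(d+2)(d+3)}\,,\qquad S_1\ge\frac{d\,q}{2\,(d+3)}\,.
\end{equation}
A direct computation gives
\begin{equation}\label{u}
u:=S_0-S_1=\frac{d+2}{2\,(d+3)}\,v+\frac{(d+p)\,\chi}{2\,d\,p\,(d+3)}\,.
\end{equation}
The bounds on $w$ and $\nu$ are checked below in each case. Once $w\le1/4$ is known, \eqref{m1} yields
\begin{equation}\label{m1bound}
0\le-\,m_1(t)\le U\min\big\{1,\,t+\tfrac1{16}\big\}\,.
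\end{equation}
If $m_3$ is nondecreasing, then $D_1\ge D_1^*>0$, so that only upper bounds on $D_1$ are needed.

\subsection{An affine path: $d\ge3$, or $d=2$ and $p\le2$}

Let $m_3=1/S$ with $S(t)=S_0-u\,t$. We have $S_0\le X_0$. We also have $u\ge v\,S_0/X_0$, because $S_1/X_1=\frac{d+2}{2(d+3)}\le S_0/X_0$. Hence~\eqref{small} implies $u\ge\sigma\,\varepsilon_d\,S\,(S+p-2)$. In all the cases below $R_1U\le1$, so that, by~\eqref{vbound} and~\eqref{m1bound},
\[
S\,D_1\le L:=P_1-(1-R_1U)\,\frac{d\,q}{2\,(d+3)}\,.
\]
By~\eqref{vbound} and~\eqref{u},
\[
\frac uv\ge M:=\frac{d+2}{2\,(d+3)}\Big(1+\frac{d+p}{p\,n}\Big)\,.
\]
In view of~\eqref{tailbound} and $2\sigma\le\Lambda v$, it is enough to prove that
\begin{equation}\label{criterion}
\Lambda\,\Big(\frac{a_2^2\,L^2}\nu+r\Big)\le M\,.
\end{equation}
If $d\ge3$, then $(d+p)/p\ge d/2$ and $M\ge55/96$. If $d\ge2$ and $p\le2$, then $M\ge2/3$.

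\step{Case {\rm(a)} with $d\ge3$} Since $(p-2)\,\chi\le4/(d-2)$, we have $2w\le2/15$. As $r\le1/8$ and $r\,w=0$, it follows that $\nu\ge13/15$. We can write
\[
L=\frac{d+2}n+\frac{d\,q}{2\,(d+3)}\Big(R_1U-\frac{(d-3)(d+2)}{d\,n}\Big)\,.
\]
If $d\ge4$, then $R_1\le19/5$ and $U\le1/14$, so that $R_1U\le\frac3{10}\le\frac{(d-3)(d+2)}{d\,n}$. Hence $L\le(d+2)/n$ and $a_2^2\,L^2\le12/35$. If $d=3$, then $R_1U\le(5p-4)(6-p)/240<1$ and
\[
L\le\frac54+\frac{(5p-4)(p-1)(6-p)}{960}\le\frac54+\frac{(p-0.9)^2\,(6-p)}{192}\le1.353\,.
\]
In both cases $a_2^2\,L^2/\nu\le0.531$. This number is less than $55/96$ and less than $\frac23-\frac18$, which proves~\eqref{criterion} for $p\ge2$ and for $p<2$ respectively.

\step{Case {\rm(a)} with $d=2$} Here $p\le2$, $w=0$ and $R_1U\le1/6$, so that $L\le(p+7)/6$. The left-hand side of~\eqref{criterion} is at most
\[
\frac{(p+7)^2}{140\,(1-r)}+r\,.
\]
This is a convex function of $p\in[1,2]$, and it is less than $0.65$ at both endpoints.

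\step{Case {\rm(c)}} Here $\nu=1$, $r=0$, $P_1=R_1=(d+3)/n$ and $R_1U\le\frac2{3(d+2)}\le\frac2{15}$. Since $d\,n\ge(d-2)(d+3)$, we get $n\,L\le(17d+116)/30$. Thus, for $d\ge3$,
\[
\Lambda\,a_2^2\,L^2\le\frac{(17d+116)^2}{900\,(d+3)(d+5)}\le\frac23\,.
\]

\subsection{A Riccati equation: $d=2$ and $p>2$, or $d=1$}

Now $\Lambda=1$ and $r=0$. We use the unknown $Z:=P_1\,m_3-1$ and set
\[
Z_0:=\frac{P_1}{S_0}-1=D_1^*\,,\quad Z_1:=\frac{P_1}{S_1}-1\,,\quad G:=\frac{P_1\,v\,a_2^2}\nu\,,\quad H:=R_1U\,.
\]
Let $E=0$ if $d=2$ and $E=1/27$ if $d=1$. We define $Z$ by
\begin{equation}\label{Riccati}
Z'=G\,W^2+E\,,\qquad W:=Z+H\big(t+\tfrac1{16}\big)\,,\qquad Z(0)=Z_0\,.
\end{equation}
By~\eqref{m1bound}, $D_1\le W$. To obtain~\eqref{Q3}, it is therefore enough to show that $Z$ exists on $[0,1]$ and that
\begin{equation}\label{goal}
Z(1)\le Z_1\,,\qquad P_1\,\mathcal Q_3\ge(Z'-E)\,f_3^2\,.
\end{equation}
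The function $W$ solves $W'=G\,W^2+H+E$. With $W_0:=Z_0+H/16$, $\varphi:=\sqrt{G\,(H+E)}$ and $T:=\tan\varphi/\varphi$, it exists on $[0,1]$ as soon as $\varphi<\pi/2$ and $G\,W_0\,T<1$. In that case,
\begin{equation}\label{solution}
W(1)=Z(1)+\frac{17}{16}\,H=\frac{W_0+(H+E)\,T}{1-G\,W_0\,T}\,.
\end{equation}
In case (b), $\alpha$ is the smaller root of $\mathsf p(s):=(A-s)(C-s)-B^2/4$. We shall use the fact that $\mathsf p(s)\le0$ implies $\alpha\le s$.

\step{The case $d=2$, $p>2$} The second inequality in~\eqref{goal} holds because $\rho_3>0$ and $\mathcal T_3\ge0$. From $\mathsf p(4/15)=-(2q^2-9q+16)/150<0$, we get $q\,v=10\,\alpha\le8/3$. Since $c=q/(p+2-2v)$, the identity $\alpha=\frac23\,(1-c)$ reads
\[
v\,\big(q\,(p+2)-2\,q\,v+\tfrac{40}3\big)=20\,.
\]
Hence
\begin{equation}\label{v2}
v\le\frac{20}{p^2+p+6}\le\frac{3.4}p\,.
\end{equation}
Here $U=v/15$, $R_1=(4p-3)/3$, $S_0=(p+1)(p+2)/(5p)$ and $S_1=(p+2-2v)/5$. From~\eqref{v2} and~\eqref{u} we deduce that
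\begin{equation}\label{three}
2w\le\frac14\,,\qquad H\,S_0\le\frac25\,,\qquad\frac uv\ge\frac{p^2+3p+48}{100}\,.
\end{equation}
The first two bounds reduce to $3p^2-29p+82\ge0$ and $p^3-9p^2+56p+12\ge0$. In particular, $\nu\ge3/4$.

Let $W_1:=Z_1+\frac{17}{16}H$. By~\eqref{v2} and~\eqref{three},
\[
S_0\Big(W_0+\frac H2\Big)\le\frac2{15}\Big(p+4.7-\frac3p\Big)\,,\qquad S_1W_1\le\frac2{15}\Big(p+7.7+\frac{10.2}p\Big)\,.
\]
The product of the two parentheses on the right is at most $p^2+12.4\,p+49$, which is less than $\frac{105}{64}\,(p^2+3p+48)$. Since $a_2^2=9/35$, we obtain
\[
a_2^2\,S_0\,S_1\Big(W_0+\frac H2\Big)\,W_1\le\frac3{400}\,(p^2+3p+48)\le\frac{\nu\,u}v\,.
\]
As $P_1\,u/(S_0\,S_1)=Z_1-Z_0=W_1-W_0-H$, this means that
\[
G\,\Big(W_0+\frac H2\Big)\,W_1\le W_1-W_0-H\,.
\]
It follows that $\varphi^2=G\,H<2$, and $1/T\ge\cos\varphi\ge1-G\,H/2$ gives
\[
T\,(H+G\,W_0\,W_1)\le W_1-W_0\,.
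\]
Therefore $G\,W_0\,T<1$ and, by~\eqref{solution}, $W(1)\le W_1$. This is $Z(1)\le Z_1$.

\step{The case $d=1$} We have $v=8\,\alpha/q$, $U=v/16$ and
\[
Z_0=\frac q{(p+1)(2p+1)}\,,\qquad Z_1=\frac{4\,c\,(p+2)}q-1\ge\frac{4\,(p+2)}{3\,(p+1)}-1\,.
\]
The maximum of $Z_0$ is less than $0.072$. It is attained at $p=1+\sqrt3$, and $Z_0$ decreases for larger $p$.

If $p\le2$, then $w=0$ and $v\le8/3$ by~\eqref{vbound}. Hence $G\le4/3$, $H\le1/3$ and $Z_1\ge7/9$.

If $p>2$, then $\alpha=\beta\le C-\frac{B^2}{4A}=\frac{p+2}{2(p+1)}$, so that $w<1/4$ and $\nu>1/2$. Moreover,
\[
\mathsf p\Big(\frac{3q}{4p}\Big)=-\,\frac{q\,(p-3)^2(p+2)}{32\,p^2}\le0\,,\qquad\mathsf p\Big(\frac{11}{20}\Big)=-\,\frac{(q-4)^2}{160}-\frac1{100}<0\,.
\]
Thus $\alpha\le\min\big\{\frac{3q}{4p},\frac{11}{20}\big\}$. This gives $v\le6/p$, $c=1-\frac43\,\alpha\ge\frac4{15}$ and
\begin{align*}
G&=\frac{(p+2)\,\alpha}{q-(p-2)\,\alpha}\le\min\Big\{\frac{3\,(p+2)}{p+6},\,\frac{11\,(p+2)}{9p+2}\Big\}\,,\\
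H&=\frac{(3p-2)\,\alpha}{4\,q}\le\min\Big\{\frac{3\,(3p-2)}{16\,p},\,\frac{11\,(3p-2)}{80\,q}\Big\}\,.
\end{align*}
In each minimum, the first function increases, the second one decreases, and they agree at $p=15/4$.

These facts give the bounds on $G$, $H$, $Z_0$ and $Z_1$ in the table below. The solution of~\eqref{Riccati} increases with $G$, $H$ and $Z_0$. We may therefore bound it by evaluating~\eqref{solution} at the tabulated values, for which $\varphi<1$ and $G\,W_0\,T<0.3$. This gives the columns for $T$ and $Z(1)$.
\[
\begin{array}{c|ccc|cc|c}
&G\le&H\le&Z_0\le&T\le&Z(1)\le&Z_1\ge\\ \hline
1<p\le6&1.77&0.463&0.072&1.46&0.64&53/75\\
6\le p\le10&1.58&0.44&0.055&1.37&0.43&5/11\\
p\ge10&1.44&0.43&0.039&1.31&0.32&1/3
\end{array}
\]
In each row $Z(1)\le Z_1$, and $0\le Z\le1$ on $[0,1]$.

It remains to check the second inequality in~\eqref{goal}. Since $P_1\,\rho_3=R_1+(p-2)\,Z$ and $\sigma\le v/2$, it follows from~\eqref{Qi} and Lemma~\ref{Lem:tail} provided that
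\[
\frac{v\,q}{60\,p^2}\,\big|R_1+(p-2)\,Z\big|\le\frac1{27}\,,\quad\mbox{where}\quad R_1=\frac32\,p-1\,.
\]
If $p\le2$, the absolute value is at most $2$ and the left-hand side is at most $1/45$. If $p>2$, the absolute value is at most $5q/2$ and the left-hand side is at most $q^2/(4p^3)\le1/27$. This completes the proof of Lemma~\ref{Lem:three}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
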